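\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gotM}{\mathfrak{m}}
\newcommand{\gotN}{\mathfrak{n}}
\newcommand{\wid}{\omega}
\DeclareMathOperator{\irr}{Irr}

\begin{document}

\title[Width and multiplicity one]{Width and multiplicity one for non-archimedean $GL_n$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field. Gurevich proved that the width of multisegments defines a ring filtration on the Grothendieck ring of the groups $GL_n(F)$, and that a product of two ladder representations is multiplicity-free.

We give short proofs of both theorems which use no structure theory of ladder representations. They rest on one cancellation, obtained from the decomposition of a product of two segments.
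\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and put $G_n=GL_n(F)$. Parabolic induction makes the sum $\mathcal{R}$ of the Grothendieck groups of smooth finite-length complex representations of all the $G_n$ into a commutative ring. The irreducible representations form a basis of $\mathcal{R}$, and one would like to know how their products decompose.

The problem reduces to the subrings $\mathcal{R}_{[\rho]}$, where $\rho$ is supercuspidal and $\mathcal{R}_{[\rho]}$ is spanned by the set $\irr_{[\rho]}$ of irreducible representations supported on the line $\{\rho\otimes|\det|^x\}_{x\in\mathbb{Z}}$. The elements $L(\gotM)$ of $\irr_{[\rho]}$ are indexed by multisegments $\gotM$, that is, by finite multisets of integer intervals. A multisegment $[a_1,b_1]+\ldots+[a_k,b_k]$ in which both the $a_i$ and the $b_i$ strictly increase is a \textit{ladder}, and the corresponding representation is a ladder representation \cite{LM}. The \textit{width} $\wid(\gotM)=\wid(L(\gotM))$ is the least number of ladders whose sum is $\gotM$.

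This note gives simpler proofs of the following two theorems of Gurevich \cite{Gur1,Gur2}.

\begin{theorem}\label{main-1}
The subgroups $\mathcal{M}_n=\operatorname{span}_{\mathbb{Z}}\{[\pi]:\pi\in\irr_{[\rho]},\ \wid(\pi)\leq n\}$ of $\mathcal{R}_{[\rho]}$ satisfy $\mathcal{M}_i\cdot\mathcal{M}_j\subseteq\mathcal{M}_{i+j}$ for all $i,j\geq0$.
\end{theorem}

\begin{theorem}\label{main-2}
If $\pi_1$ and $\pi_2$ are ladder representations, then no irreducible representation occurs twice in a composition series of $\pi_1\times\pi_2$.
\end{theorem}

The original proofs of both theorems depend on the description of the Jacquet modules of ladder representations by Kret and Lapid \cite{KL}, which builds on the work of Lapid and M\'inguez \cite{LM}. In addition, the proof of Theorem \ref{main-1} in \cite{Gur1} uses Dilworth's theorem. That of Theorem \ref{main-2} uses Rodier's theorem on Whittaker functionals, a classification of certain pairs of generic ladders, and a case analysis. Recently Gurevich and Reibnegger \cite{GR} obtained the full decomposition of a product of two ladder representations from the Temperley--Lieb immanants of Rhoades and Skandera. This gives more than Theorem \ref{main-2}, but it requires the determinantal formula of \cite{LM} and the Kazhdan--Lusztig description of irreducible classes.

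We use none of these results. Our inputs are the Geometric Lemma, Frobenius reciprocity, and the classical facts on segments listed in Section \ref{sec-prelim}. We read the constituents of a minimal Jacquet module as words in the alphabet $\mathbb{Z}$, and a letter $x$ as an instruction to move a token from $x$ to $x-1$. The main step, Lemma \ref{lem-ladder}, shows that the tokens never collide along a word of a ladder representation. A first collision would involve only two neighbouring segments, so the formula for a product of two segments is enough to exclude it. The lemma prevents a word from repeating a letter immediately, which gives Theorem \ref{main-1}. It also forces the way a certain word splits between two ladders, which gives Theorem \ref{main-2}.

Let us say what is borrowed. Detecting the width in Jacquet modules, and the ordering of segments used for this in Proposition \ref{prop-width}, come from \cite{Gur1}. The invariant $\kappa$ below is the interpretation of width by Kato modules given in \cite{Gur2}, where it is credited to a suggestion of Ram. The word in Section \ref{sec-mult} is extracted from the indicator representation of these papers. Such words are familiar from the theory of shuffles \cite{Lec}, and Renard \cite{Ren} also bounds multiplicities by counting them. The statement of Lemma \ref{lem-ladder} is a known consequence of \cite{KL}; see \cite{Ram} for Hecke algebras. Our proof of it combines the easy inclusion in \cite[Theorem 1(i)]{LM} with the path switching of Lindstr\"om and Gessel--Viennot \cite{GV}. The simplification consists of this direct proof, which takes the place of the theory of ladder representations in both theorems, and of the count in Proposition \ref{prop-mult}.

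\section{Notation and preliminaries}\label{sec-prelim}

\subsection{Generalities}
All representations are smooth, complex and of finite length. Parabolic induction, written $\times$, and Jacquet functors are normalized and taken with respect to block upper-triangular subgroups. Both are exact. We write $[\pi]$ for the class of $\pi$ in $\mathcal{R}$, and $m(\sigma,\pi)$ for the multiplicity of an irreducible $\sigma$ in $\pi$. Inequalities in $\mathcal{R}$ are coefficientwise in the basis of irreducible classes.

Fix an irreducible supercuspidal representation $\rho$ of $G_d$ and put $\nu=|\det|_F$. Unless we say otherwise, the classes of all representations lie in $\mathcal{R}_{[\rho]}$.

\subsection{Langlands classification}
A \textit{segment} is an integer interval $[a,b]$ with $a\leq b$. The unique irreducible quotient of $\rho\nu^a\times\cdots\times\rho\nu^b$ is denoted by $L([a,b])$. By convention, $L([a,a-1])$ is the trivial representation of $G_0$, and $L([a,b])=0$ for $b<a-1$. We say that $[a,b]$ \textit{precedes} $[a',b']$ if $a<a'\leq b+1\leq b'$.

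For a multisegment $\gotM$, let $\#\gotM$ be the number of its segments, and let $\gotM_x$ be the sum of those which contain the integer $x$. Segments are always counted with multiplicity. We call $\gotM$ \textit{nested} if its segments are totally ordered by inclusion.

The following facts are classical; see \cite[\S\S8--9]{Zel}, \cite{Rod} and \cite{Tad}.

\begin{enumerate}
\item[(L1)] Write $\gotM=\Delta_1+\ldots+\Delta_k$ so that no segment precedes an earlier one. Then $\tilde\lambda(\gotM)=L(\Delta_1)\times\cdots\times L(\Delta_k)$ does not depend, up to isomorphism, on the chosen order, and has a unique irreducible subrepresentation $L(\gotM)$. The map $L$ is a bijection from multisegments to $\irr_{[\rho]}$.
\item[(L2)] If $\gotM$ is nested, then $\tilde\lambda(\gotM)$ is irreducible.
\item[(L3)] If $[a,b]$ precedes $[a',b']$, then
\[
[L([a,b])\times L([a',b'])]=[L([a,b]+[a',b'])]+[L([a,b'])\times L([a',b])].
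\]
\item[(L4)] $L(\gotM+\gotM')$ is a subquotient of $L(\gotM)\times L(\gotM')$.
\end{enumerate}
The last of these is also derived from the first two in Remark \ref{rem-L4}.

\subsection{Words}
A \textit{word} is a finite sequence $w=(x_1,\ldots,x_n)$ of integers. Juxtaposition denotes concatenation. For a representation $\pi$ of $G_{nd}$, let $m(w,\pi)$ be the multiplicity of $\rho\nu^{x_1}\otimes\cdots\otimes\rho\nu^{x_n}$ in the Jacquet module of $\pi$ with respect to $G_d\times\cdots\times G_d$. For words of other lengths, put $m(w,\pi)=0$. This number is non-negative and additive in $[\pi]$. When it is positive, we call $w$ a \textit{word of} $\pi$.

The only word of $L([a,b])$ is $(b,b-1,\ldots,a)$, and its multiplicity is one \cite[9.5]{Zel}. The Geometric Lemma \cite[2.12]{BZ} gives the shuffle formula
\begin{equation}\label{shuffle}
m(w,\pi_1\times\cdots\times\pi_k)=\sum m(w_1,\pi_1)\cdots m(w_k,\pi_k).
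\end{equation}
The sum is over all colourings of the positions of $w$ with the colours $1,\ldots,k$, and $w_i$ is the subword of colour $i$. In particular, every word of $\tilde\lambda(\gotM)$, hence every word of $L(\gotM)$, contains the letter $x$ exactly $\#\gotM_x$ times.

For a nested multisegment $\gotN$, let $u(\gotN)$ be the weakly decreasing word in which each $x$ occurs $\#\gotN_x$ times.

\begin{lemma}\label{lem-frob}
Let $\gotM=\gotN^1+\ldots+\gotN^t$, where each $\gotN^i$ is nested, and no segment of $\gotN^j$ precedes a segment of $\gotN^i$ when $i<j$. Then
\[
m\bigl(u(\gotN^1)\cdots u(\gotN^t),\,L(\gotM)\bigr)\geq\prod_{i,x}(\#\gotN^i_x)!\,.
\]
\end{lemma}

\begin{proof}
By (L1) and (L2), $L(\gotM)$ embeds in $L(\gotN^1)\times\cdots\times L(\gotN^t)$. By Frobenius reciprocity, the irreducible representation $L(\gotN^1)\otimes\cdots\otimes L(\gotN^t)$ is a quotient of a Jacquet module of $L(\gotM)$. Jacquet functors are transitive, so the left-hand side is at least $\prod_i m(u(\gotN^i),\tilde\lambda(\gotN^i))$. By \eqref{shuffle}, the $i$-th factor counts the ways of matching, for every $x$, the copies of $x$ with the segments of $\gotN^i_x$.
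\end{proof}

\section{Width invariant}

\begin{definition}
Place one token on each site of a finite set $E\subseteq\mathbb{Z}$. The \textit{move} $x$ takes a token from $x$ to $x-1$. It is \textit{legal} if $x$ is occupied and $x-1$ is vacant. A word is \textit{legal from} $E$ if its letters, played from left to right, are all legal moves.
\end{definition}

\begin{lemma}\label{lem-ladder}
Let $\pi=L([a_1,b_1]+\ldots+[a_k,b_k])$, where $a_1<\ldots<a_k$ and $b_1<\ldots<b_k$. Every word of $\pi$ is legal from $\{b_1,\ldots,b_k\}$ and has multiplicity one. In particular, it has no two equal adjacent letters.
\end{lemma}

\begin{proof}
For $c\in\mathbb{Z}^k$, put $I(c)=L([a_1,c_1])\times\cdots\times L([a_k,c_k])$. Let $e_1,\ldots,e_k$ be the standard basis of $\mathbb{Z}^k$, and let $s_j$ exchange the coordinates $j$ and $j+1$. Sorting the terms of \eqref{shuffle} by the colour of the first letter gives
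\begin{equation}\label{step}
m(xv,I(c))=\sum_{i\,:\,c_i=x}m(v,I(c-e_i))
\end{equation}
for every letter $x$ and word $v$.

By (L1), $\pi$ is the unique irreducible subrepresentation of $I(b)$, where $b=(b_1,\ldots,b_k)$. We claim that
\begin{equation}\label{swap}
[\pi]\leq[I(b)]-[I(s_jb)],\qquad 1\leq j<k.
\end{equation}
If $a_{j+1}>b_j+1$, this holds because $I(s_jb)=0$. Otherwise, replace the product of the factors $j$ and $j+1$ of $I(b)$ by its subrepresentation $L([a_j,b_j]+[a_{j+1},b_{j+1}])$. The result is a non-zero subrepresentation of $I(b)$, so it contains $\pi$. By (L3), its class is the right-hand side of \eqref{swap}.

Now let $w$ be a word of $\pi$. Write $w=uv$, where $u$ is the longest legal initial part, and let $c_1<\ldots<c_k$ be the sites occupied after playing $u$. Along $u$ the tokens stay distinct and keep their order, so each application of \eqref{step} has a single term. Hence
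\[
m(w,I(b))=m(v,I(c)),\qquad m(w,I(s_jb))=m(v,I(s_jc))\quad\text{for all }j.
\]
Suppose that $v$ has a first letter $x$. Since $m(v,I(c))>0$, the site $x$ is occupied, by \eqref{step}. The move $x$ is illegal, so $(c_j,c_{j+1})=(x-1,x)$ for some $j$. Then $c-e_{j+1}=s_jc-e_j$, and one more application of \eqref{step} gives $m(w,I(b))=m(w,I(s_jb))$. By \eqref{swap}, $m(w,\pi)=0$, a contradiction.

Thus $v$ is empty, $w$ is legal, and $m(w,\pi)\leq m(\emptyset,I(c))\leq1$. Finally, a legal move $x$ leaves the site $x$ vacant, so the next letter is not $x$.
\end{proof}

A \textit{run} in a word is a string of consecutive equal letters. For $\pi\neq0$, let $\kappa(\pi)$ be the greatest length of a run in a word of $\pi$. A colouring splits a run into one run, possibly empty, of each colour. Therefore \eqref{shuffle} gives
\begin{equation}\label{subadd}
\kappa(\sigma)\leq\kappa(\pi_1)+\ldots+\kappa(\pi_k)\quad\text{whenever}\quad m(\sigma,\pi_1\times\cdots\times\pi_k)>0.
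\end{equation}

\begin{proposition}\label{prop-width}
For every multisegment $\gotM$ we have $\kappa(L(\gotM))=\wid(\gotM)$.
\end{proposition}

\begin{proof}
Both sides vanish for $\gotM=0$, so let $\gotM\neq0$. By (L4), $L(\gotM)$ occurs in a product of $\wid(\gotM)$ ladder representations. Each has $\kappa\leq1$ by Lemma \ref{lem-ladder}, so $\kappa(L(\gotM))\leq\wid(\gotM)$ by \eqref{subadd}.

For the converse, order the segments of $\gotM$ by inclusion, with the copies of a repeated segment put in some linear order. As in Mirsky's argument \cite{Mir}, label each segment by the size of the largest chain of which it is the top. Segments with the same label are incomparable, so they form a ladder. Hence $\gotM$ contains a nested multisegment $\gotN$ with $\#\gotN\geq\wid(\gotM)$.

Call a segment $[a,b]$ of $\gotM$ \textit{early} if $a<a'$ and $b<b'$ for some $[a',b']$ in $\gotN$. No segment of $\gotN$ is early. A segment which precedes an early segment, or a segment of $\gotN$, is early. So Lemma \ref{lem-frob} applies to the following list: the early segments, one at a time by increasing left endpoint; then $\gotN$; then the remaining segments, in the same manner as the early ones. It yields a word of $L(\gotM)$ containing $u(\gotN)$ as a consecutive string. The segments of $\gotN$ have a common point, so $u(\gotN)$ has a run of length $\#\gotN$.
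\end{proof}

\begin{corollary}[Theorem \ref{main-1}]
If $\pi_1,\pi_2,\sigma\in\irr_{[\rho]}$ and $\sigma$ occurs in $\pi_1\times\pi_2$, then $\wid(\sigma)\leq\wid(\pi_1)+\wid(\pi_2)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-width}, this is \eqref{subadd}.
\end{proof}

\begin{remark}
The same argument gives the exact value of the largest width in a product:
\[
\max\{\wid(\sigma)\,:\,m(\sigma,L(\gotM)\times L(\gotM'))>0\}=\max_{x\in\mathbb{Z}}\bigl(\wid(\gotM_x)+\wid(\gotM'_x)\bigr).
\]
Indeed, define $\kappa_x$ like $\kappa$, using only runs of the letter $x$. The left-hand side is then $\max_x\kappa_x(L(\gotM)\times L(\gotM'))$. The function $\kappa_x$ is additive on products, since two runs of $x$ can be shuffled into one. Finally, $\kappa_x(L(\gotM))=\wid(\gotM_x)$. For $\geq$, choose $\gotN$ inside $\gotM_x$ in the proof of Proposition \ref{prop-width}. For $\leq$, note that $L(\gotM)$ occurs in $L(\gotM_x)\times L(\gotM-\gotM_x)$, and that no word of the second factor contains $x$.
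\end{remark}

\section{Multiplicity one}\label{sec-mult}

For a multisegment $\gotN$ and $a\in\mathbb{Z}$, we now write $\gotN^a$ for the sum of the segments of $\gotN$ with left endpoint $a$. It is nested. Let $w(\gotN)$ be the concatenation of the \textit{blocks} $u(\gotN^a)$ in increasing order of $a$. Lemma \ref{lem-frob} gives
\begin{equation}\label{lower}
m(w(\gotN),L(\gotN))\geq N(\gotN):=\prod_{a,x}(\#\gotN^a_x)!\,.
\end{equation}

\begin{proposition}\label{prop-mult}
If $\pi_1,\pi_2\in\irr_{[\rho]}$ are ladder representations, then $m(w(\gotN),\pi_1\times\pi_2)\leq N(\gotN)$ for every multisegment $\gotN$.
\end{proposition}

\begin{proof}
Call a colouring of $w=w(\gotN)$ \textit{good} if $w_i$ is a word of $\pi_i$ for $i=1,2$. By \eqref{shuffle} and Lemma \ref{lem-ladder}, $m(w,\pi_1\times\pi_2)$ is the number of good colourings.

Given a good colouring, let $C(a,x)\subseteq\{1,2\}$, for $x\geq a$, be the set of colours of the copies of $x$ in the block $u(\gotN^a)$. These copies are consecutive, so their colours are distinct and $\#C(a,x)=\#\gotN^a_x$. At most $N(\gotN)$ good colourings share the same sets $C(a,x)$. It therefore suffices to show that these sets do not depend on the good colouring. We determine them block by block, from left to right.

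Suppose that they are known for the blocks before $u(\gotN^a)$. They determine the initial part $v_i$ of $w_i$ which lies in those blocks. Let $E_i$ be the set of sites occupied after playing $v_i$ from the right endpoints of the ladder of $\pi_i$.

No block after $u(\gotN^a)$ contains the letter $a$, and the number of letters $a$ in $w_i$ depends only on $\pi_i$. So $v_1$ and $v_2$ determine $C(a,a)$.

Next suppose that $C(a,x)$ is known, where $x\geq a$. The set $C(a,x+1)$ is determined by its size unless the block has exactly one letter $x+1$. In that case the block also contains $x$, so we may fix $i\in C(a,x)$. Recall that $w_i$ is legal, that the block is weakly decreasing, and that only the moves $x$ and $x+1$ affect the site $x$.
\begin{itemize}
\item If $x\in E_i$, the move $x+1$ is blocked for colour $i$. So the letter $x+1$ has the other colour.
\item If $x\notin E_i$, a token must be brought to $x$ before colour $i$ plays the move $x$. So the letter $x+1$ has colour $i$.
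\end{itemize}
In both cases $C(a,x+1)$ is determined.
\end{proof}

\begin{corollary}[Theorem \ref{main-2}]
If $\pi_1,\pi_2$ are ladder representations, on any supercuspidal lines, then $m(\sigma,\pi_1\times\pi_2)\leq1$ for every irreducible $\sigma$.
\end{corollary}

\begin{proof}
A product of irreducible representations supported on distinct lines is irreducible \cite[\S8]{Zel}. So we may assume that $\pi_1$, $\pi_2$ and $\sigma=L(\gotN)$ lie in $\irr_{[\rho]}$. By \eqref{lower} and Proposition \ref{prop-mult},
\[
m(\sigma,\pi_1\times\pi_2)\,N(\gotN)\leq m(w(\gotN),\pi_1\times\pi_2)\leq N(\gotN).\qedhere
\]
\end{proof}

\begin{remark}\label{rem-L4}
For completeness, we deduce (L4) from \eqref{lower}, whose proof did not use it. Put $\gotN=\gotM+\gotM'$, and consider a colouring of $w(\gotN)$ by the segments of $\gotN$ which contributes to \eqref{shuffle} for $\tilde\lambda(\gotN)$. The first non-empty block $u(\gotN^a)$ contains every letter $a$, and the word of each segment of $\gotN^a$ ends in $a$. So these words lie in that block, and they fill it. Continuing block by block, we get $m(w(\gotN),\tilde\lambda(\gotN))=N(\gotN)$. By \eqref{lower}, $L(\gotN)$ is then the only irreducible subquotient of $\tilde\lambda(\gotN)$ having the word $w(\gotN)$. This word is a shuffle of $w(\gotM)$ and $w(\gotM')$, so it is a word of $L(\gotM)\times L(\gotM')$. Since $[L(\gotM)\times L(\gotM')]\leq[\tilde\lambda(\gotN)]$, (L4) follows.
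\end{remark}

\end{document}
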